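\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfR}{\mathbf R}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\para}[1]{\medskip\noindent(#1) }
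\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}
\begin{document}
\large
\title{\bf Frobenius contraction for non-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a connected linear algebraic group over an algebraically closed field of characteristic $p$. We construct a derived Frobenius contraction of $H$-modules when a Borel subgroup lifts suitably modulo $p^2$ and $p$ exceeds an explicit bound. The Frobenius twist is then split injective on all Ext groups, and we compute the Ext groups between twisted modules in every degree. For solvable groups the lifting condition is also necessary. Every connected linear algebraic group of characteristic zero meets these conditions modulo almost all primes.
\end{abstract}

\sect{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$ and $H$ a smooth affine algebraic group over $\Bbbk$, with Frobenius kernel $H_1$. Write $M^{[1]}$ for the Frobenius twist of an $H$-module $M$. For $H$ semisimple and simply connected, Gros and Kaneda \cite{GK} split the Frobenius endomorphism of $\Dist(H)$. They obtained an exact functor $M\mapsto M^\phi$, the Frobenius contraction, with $(M^{[1]})^\phi\simeq M$. Donkin identified it with the untwist of $(\St\otimes\St\otimes M)^{H_1}$, where $\St$ is the Steinberg module \cite[2.1]{GK2}. Such a functor accounts for the theorem of Cline, Parshall and Scott \cite{CPS} that the twist is injective on the cohomology of a reductive group. In the language of stacks, the classifying stack $\cB H$ of a reductive group is Frobenius split (Petrov \cite{P}).

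These results rest on the Steinberg module or on quantum groups, and a general group has neither. Already for a quotient of the upper triangular group of $\mathrm{GL}_4$, the formulas of \cite{GK} do not define a homomorphism (4.3). We show that the contraction survives in the derived category, and we find the condition that governs it.

Let $S=T\ltimes U$ be a Borel subgroup of $H$, with $T$ a torus, $U$ unipotent and $\fu=\Lie(U)$. We attach to $S$ an integer, its {\it size} (1.3). It is at most $(\dim U)^2$ when $U$ is the exponential of a nilpotent Lie algebra. Suppose that $p$ exceeds the size. Our main theorem (3.3) states that the following conditions are equivalent:

\smallskip
(i) $U$, with its $T$-action, lifts to the Witt ring $W_2(\Bbbk)$;

(ii) the twist is injective on the single group $\rH^3(S,\fu)$;

(iii) $\cB S$ is Frobenius split;

(iv) the complex of derived $S_1$-invariants of $\Bbbk$ is the sum of its shifted cohomology modules.

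\smallskip\noindent
When they hold and $H$ is connected, $\cB H$ is Frobenius split too. Moreover, for all $H$-modules $M,N$ and all $n$,
\[
\Ext^n_H(M^{[1]},N^{[1]})\simeq\bigoplus_{i,j\geq0}
\Ext_S^{n-i-2j}\bigl(M,\;N\otimes\rH^i(\fu,\Bbbk)^\phi\otimes\Sym^j\fu^*\bigr),
\]
where $\phi$ is the contraction for the torus $T$. Condition (i) is automatic once $p$ is large in terms of the size alone (4.1). Hence {\it the injectivity theorem of Cline, Parshall and Scott holds for every linear algebraic group of characteristic zero modulo almost all primes} (4.2). The excluded primes depend neither on the modules nor on the cohomological degree.

The theorem is an analogue for groups of the decomposition theorem of Deligne and Illusie \cite{DI}, with a decomposition in all degrees. The closest results we know concern reductive groups and their parabolic subgroups. For these, $\rH^\bullet(U_1,\Bbbk)$ is computed in \cite{FP} and \cite{DNN}, and Achar and Riche \cite{AR} prove a formality theorem when $p$ exceeds the Coxeter number. Formulas of the above shape are also known for strict polynomial functors, by work of Cha{\l}upnik and Touz\'e (see \cite{T}). Our theorem does not recover the reductive case at small primes. Some bound on $p$ is unavoidable, since (i) does not imply (iii) in general (4.5). For non-solvable $H$ we prove only that (i) is sufficient.

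The Steinberg module is replaced here by a finite Koszul complex, in the manner of Carlson's modules $L_\zeta$ \cite{Ca}. It is built from the class measuring the failure of Frobenius to lift to a homomorphism. For $\mathrm{GL}_n$ this is van der Kallen's Witt vector class \cite{vdK}. That Frobenius kills lifting obstructions is familiar for varieties; compare the appendix to \cite{MS}. To descend a decomposition along a Frobenius splitting we follow the pattern of \cite{P}.

Section $1^\circ$ treats the lifting obstruction, Section $2^\circ$ constructs the contraction, and Section $3^\circ$ proves formality. Section $4^\circ$ contains the consequences in large characteristic and three examples.

\sect{$1^\circ$ The lifting obstruction}

We refer to \cite{J} for rational modules and their cohomology. Let $\cC_H$ be the category of rational $H$-modules and $D(H)$ its bounded below derived category. All cochains are normalized.

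\para{1.1}
Let $q:H\to\bar H$ be the quotient by a normal subgroup scheme $N$. Put $\cA=\bfR\Gamma(N,\Bbbk)\in D(\bar H)$ and let $\eta:\Bbbk\to\cA$ be the unit. If $I$ is an injective resolution of $\Bbbk$ and $M'\in D(\bar H)$, then $I\otimes q^*M'$ is an injective resolution of $q^*M'$, with $N$-invariants $I^N\otimes M'$. Therefore
\[
\Hom_{D(H)}(q^*M,q^*M')\simeq\Hom_{D(\bar H)}(M,\cA\otimes M').\tag{1}
\]
Under this isomorphism, $q^*$ becomes composition with $\eta\otimes1$. A retraction of $\eta$ thus gives a natural left inverse of $q^*$ on all Hom groups.

Take $N=H_1$. Extension of scalars along the Frobenius of $\Bbbk$ identifies $\cC_H$ semilinearly with $\cC_{H/H_1}$, and $q^*$ becomes $M\mapsto M^{[1]}$. On cochains, the twist $c\mapsto c^{[1]}$ raises components to the $p$-th power. The right adjoint of the twist is $F_*M=(M^{H_1})^{[-1]}$. Put
\[
\cA_H=\bfR F_*\Bbbk\in D(H).
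\]
We say that {\it $\cB H$ is Frobenius split} if $\eta:\Bbbk\to\cA_H$ has a retraction. By (1), the twist
\[
\Ext^n_H(M,N)\longrightarrow\Ext^n_H(M^{[1]},N^{[1]})
\]
then has a left inverse for every $n$, natural in $M$ and $N$.

\para{1.2}
Let $S$ be a Borel subgroup of $H^\circ$. Then $H^\circ/S$ is the flag variety of the reductive quotient of $H^\circ$, so $\bfR\ind_S^{H^\circ}\Bbbk=\Bbbk$ by Kempf's theorem. By the tensor identity, the restriction $D(H^\circ)\to D(S)$ is fully faithful.

\begin{stmt}{Lemma}
If $p\nmid[H:H^\circ]$ and $\cB S$ is Frobenius split, then so is $\cB H$.
\end{stmt}

\pf
Restriction from $H_1$ to $S_1$ gives a morphism $\cA_H|_S\to\cA_S$ compatible with the units. Compose it with a retraction $\cA_S\to\Bbbk$. By adjunction we obtain $\cA_H\to\bfR\ind_S^H\Bbbk=\Bbbk[H/H^\circ]$, whose composite with $\eta$ is the inclusion of the constants. Now average over $H/H^\circ$.

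\para{1.3}
Let $S=T\ltimes U$ be a smooth connected solvable group, with $d=\dim U$ and $\fu=\Lie(U)$. Let $\Lambda$ be the character group of $T$. We regard $T$-modules as $S$-modules through $S\to T$. Recall that $\rH^n(S,M)=\rH^n(U,M)^T$ is computed by the $T$-invariant cochains on $U$.

A {\it chart} consists of $T$-eigenfunctions $x_1,\dots,x_d$, vanishing at the identity and identifying $U$ with $\bbA^d$, and of integers $w_i\geq1$, subject to one condition. If $x_i$ and $y_i$ are given the degree $w_i$, the group law must have the form
\[
m_i(x,y)=x_i+y_i+(\text{terms of degree}<w_i).
\]
Charts exist: use a $T$-stable central series with quotients $\bbG_a$, and choose the $w_i$ successively. The {\it size} of $S$ is the least value of $w_1+\dots+w_d$. The size of a connected group is that of its Borel subgroups.

For example, let $U$ be a nilpotent Lie algebra of class $<p$ with the Campbell--Hausdorff law, and let $T$ act by Lie algebra automorphisms. Choose an eigenbasis adapted to the lower central series, whose $i$-th vector has depth $c_i\leq i$. Put $w_i=2c_i-1$. A bracket of $r\geq2$ basis vectors contributes to $m_i$ only if their depths add up to at most $c_i$, and then its degree is at most $2c_i-r<w_i$. So the size is at most $d^2$.

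We fix a chart realizing the size.

\para{1.4}
Put $W=W_2(\Bbbk)$, with Frobenius automorphism $\sigma$. We say that $(U,T)$ {\it lifts} if it is the reduction of a smooth affine $W$-group with an action of the split torus $T_W$ by automorphisms.

Replace the coefficients of $m_i$ by their Teichm\"uller representatives. The resulting polynomials $\tilde m_i$ define a $T_W$-equivariant unital product on $\tilde U=\bbA^d_W$, which need not be associative.

Let $f,g$ be two morphisms from a flat $W$-scheme $Z$ to $\tilde U$, with the same reduction $\bar f$. Then $(f-g)/p$ is a vector field along $\bar f$. Translating it on the right to the identity gives a map $\langle f,g\rangle:Z_\Bbbk\to\fu$. Differentiating the law of $U$, one has
\begin{align*}
\langle f,g\rangle+\langle g,h\rangle&=\langle f,h\rangle,\tag{2}\\
\langle ff',gg'\rangle&=\langle f,g\rangle+\Ad(\bar f)\langle f',g'\rangle.\tag{3}
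\end{align*}
Put
\[
o(a,b,c)=\langle(ab)c,\,a(bc)\rangle.
\]
This is a $T$-invariant $3$-cochain with values in $\fu$. Comparing the five bracketings of four factors by (2) and (3) gives $\delta o=0$. Let $o(S)\in\rH^3(S,\fu)$ be its class.

\begin{stmt}{Lemma}
$(U,T)$ lifts if and only if $o(S)=0$.
\end{stmt}

\pf
The equivariant unital products $*$ on $\tilde U$ lifting $m$ correspond bijectively to the $T$-invariant $2$-cochains $\gamma(a,b)=\langle a*b,ab\rangle$. By (2) and (3), passing to $*$ replaces $o$ by $o-\delta\gamma$. So $o(S)=0$ if and only if some $*$ is associative.

An associative $*$ is a group law, because $(a,b)\mapsto(a,a*b)$ is an isomorphism modulo $p$. Conversely, on any lift of $(U,T)$ we can lift the $x_i$ to eigenfunctions vanishing at the identity. They identify the lift with $\tilde U$, and its law with some $*$.

\para{1.5}
Let $\tilde U'$ be $\bbA_W^d$ with the product $\tilde m^\sigma$. Define $\Phi:\tilde U\to\tilde U'$ by $\Phi(x)=(x_i^p)_i$. It lifts the relative Frobenius $F:U\to U'$, and $\Lie(U')$ is the $S$-module $\fu^{[1]}$. Put
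\[
\zeta(a,b)=\langle\Phi(ab),\,\Phi(a)\Phi(b)\rangle,
\]
a $T$-invariant $2$-cochain with values in $\fu^{[1]}$.

\begin{stmt}{Proposition}
We have $\delta\zeta=o^{[1]}$. Hence the twist annihilates $o(S)$, whatever the size of $S$.
\end{stmt}

\pf
Elements congruent modulo $p$ have the same $p$-th power modulo $p^2$. So $\Phi((ab)c)=\Phi(a(bc))$; call this morphism $h$. By (2) and (3),
\begin{align*}
\langle h,\,(\Phi(a)\Phi(b))\Phi(c)\rangle&=\zeta(ab,c)+\zeta(a,b),\\
\langle h,\,\Phi(a)(\Phi(b)\Phi(c))\rangle&=\zeta(a,bc)+a\,\zeta(b,c).
\end{align*}
Subtract the first line from the second. The right side becomes $\delta\zeta$. The left side becomes the pull-back by $F$ of the cocycle $o$ of $\tilde U'$, which is $o^{[1]}$.

\medskip
The twist of a cochain of positive degree vanishes on $U_1$. So the components $\zeta_1,\dots,\zeta_d$ of $\zeta|_{U_1}$ are $2$-cocycles of $U_1$ with values in $\Bbbk$. As $F$ is trivial on $U_1$, no translation intervenes, and
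\[
\zeta_i=\frac{\tilde m_i(x,y)^p-\tilde m_i^\sigma(x^p,y^p)}{p}
=\beta_i+(\text{terms of degree}<pw_i),\tag{4}
\]
where $\beta_i=((x_i+y_i)^p-x_i^p-y_i^p)/p$. Every monomial of $\zeta_i$ has at least $p$ factors. In particular $\zeta_i$ has no bilinear term.

\sect{$2^\circ$ Contractions}

In this section and the next, $S$ has size $<p$. In particular $d<p$.

\para{2.1}
Let $C(U)$ and $C(U_1)$ be the Hochschild complexes with trivial coefficients. As in \cite{AJ}, we filter them so as to make the group abelian, here by the degree of the chart. The associated graded complexes are those of $\bbG_a^d$ and $\alpha_p^d$.

Let $C_{<p}\subset C(U)$ be the subcomplex of polynomials of degree $<p$, and let $R$ be its cohomology, a graded $T$-module. Since $\Bbbk[U_1]=\Bbbk[x]/(x_1^p,\dots,x_d^p)$, restriction identifies $C_{<p}$ with the part of $C(U_1)$ of degree $<p$.

\begin{stmt}{Proposition}
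{\rm(a)} The cup product gives a bijection
\[
R\otimes\Bbbk[t_1,\dots,t_d]\to\rH^\bullet(U_1,\Bbbk),\qquad t_i\mapsto\zeta_i.
\]

{\rm(b)} The composite $R\to\rH^\bullet(U_1,\Bbbk)\to\rH^\bullet(\fu,\Bbbk)$ is bijective.

{\rm(c)} The $\zeta_i$ form a basis of the kernel of $\rH^2(U_1,\Bbbk)\to\rH^2(\fu,\Bbbk)$.
\end{stmt}

\pf
By \cite[I.4]{J},
\[
\rH^\bullet(\alpha_p^d,\Bbbk)=\textstyle\bigwedge(x_1,\dots,x_d)\otimes\Bbbk[\beta_1,\dots,\beta_d].
\]
The exterior factor lies in filtration degrees at most $\sum w_i<p$, while $\beta_i$ has degree $pw_i\geq p$. So the cohomology of $\mathrm{gr}\,C_{<p}$ is exactly the exterior factor.

Give $t_i$ cohomological degree $2$ and filtration degree $pw_i$. The $\zeta_i$ are cocycles, so
\[
c\otimes t_1^{a_1}\cdots t_d^{a_d}\longmapsto c\cup\zeta_1^{\cup a_1}\cup\dots\cup\zeta_d^{\cup a_d}
\]
is a filtered chain map $C_{<p}\otimes\Bbbk[t]\to C(U_1)$. By (4), its associated graded map is a quasi-isomorphism. Both filtrations are exhaustive and bounded below, which gives (a).

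The map to Lie algebra cohomology comes from the chain map
\[
C(U_1)\to\textstyle\bigwedge\fu^*,\qquad f_1\otimes\dots\otimes f_n\mapsto df_1\wedge\dots\wedge df_n.
\]
It is filtered if $dx_i$ has degree $w_i$, and the differential of $\bigwedge\fu^*$ strictly lowers this degree. On $C_{<p}$ it is therefore again a graded quasi-isomorphism, which gives (b). It kills the $\zeta_i$, as they have no bilinear term. So (c) follows from (a) and (b).

\para{2.2}
Assume now that $(U,T)$ lifts. Write $o=\delta\gamma$ with $\gamma$ a $T$-invariant cochain. By (1.5), $\zeta-\gamma^{[1]}$ is a cocycle. It defines a class
\[
z\in\rH^2(S,\fu^{[1]})=\Ext^2_S(E,\Bbbk),\qquad E=(\fu^*)^{[1]}.
\]
The group $U_1$ acts trivially on $E$. In the basis $e_i=(dx_i)^{[1]}$ of $E$, the restriction of $z$ to $U_1$ has components $\zeta_i$.

Represent $z$ by an exact sequence of finite dimensional $S$-modules
\[
0\to\Bbbk\to K^0\to K^1\to E\to0.
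\]
Let $K$ be the complex $K^0\to K^1$, in degrees $0$ and $1$. The symmetric group $\mathfrak S_d$ acts on $K^{\otimes d}$ with the usual signs. Put
\[
P=(K^{\otimes d})_{\mathfrak S_d}.
\]
Taking coinvariants is exact because $d<p$, so $\rH^i(P)=\bigwedge^iE$. The inclusion $\Bbbk\to K$ induces a morphism $\iota:\Bbbk\to P$.

\begin{stmt}{Lemma}
The composite $R\to\rH^\bullet(U_1,\Bbbk)\overset{\iota}{\to}\rH^\bullet(U_1,P)$ is bijective.
\end{stmt}

\pf
Let $K_i\subset K$ be the subcomplex of $U_1$-modules obtained by replacing $K^1$ with the inverse image of $\Bbbk e_i$. On cohomology, the map $K_1\otimes\dots\otimes K_d\to P$ is the isomorphism $\bigotimes_i(\Bbbk\oplus\Bbbk e_i)\to\bigwedge E$. So it is a quasi-isomorphism, and it is compatible with the maps from $\Bbbk$.

For each $i$ there is a distinguished triangle
\[
\Bbbk[-2]\xrightarrow{\ \pm\zeta_i\ }\Bbbk\longrightarrow K_i\longrightarrow\Bbbk[-1].
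\]
Tensor it with $K_1\otimes\dots\otimes K_{i-1}$. By (2.1)(a), the sequence $\zeta_1,\dots,\zeta_d$ is regular in $\rH^\bullet(U_1,\Bbbk)$. The long exact sequences then give, by induction on $i$,
\[
\rH^\bullet(U_1,\Bbbk)/(\zeta_1,\dots,\zeta_i)\overset{\sim}{\longrightarrow}\rH^\bullet(U_1,K_1\otimes\dots\otimes K_i).
\]
For $i=d$ the left side is $R$.

\para{2.3}
Let $q:S\to\bar S=S/U_1$ be the quotient map, and put $\cA'=\bfR\Gamma(U_1,\Bbbk)\in D(\bar S)$. The group $S_1/U_1=T_1$ is diagonalizable. Hence $\cA_S$ is obtained from $\cA'$ by the exact functor of taking $T_1$-invariants and untwisting.

\begin{stmt}{Theorem}
If $(U,T)$ lifts, the unit $\Bbbk\to\cA'$ has a retraction. Hence $\cB S$ is Frobenius split.
\end{stmt}

\pf
The complex $C_{<p}$ lies in $C(U)$. So an eigenvector of weight $\lambda$ in $R^i$ defines an element of
\[
\rH^i(U,\Bbbk)_\lambda=\Ext_S^i(\lambda,\Bbbk)=\Hom_{D(\bar S)}(\lambda[-i],\cA').
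\]
Summing over an eigenbasis gives a morphism
\[
\theta:\bigoplus_iR^i[-i]\longrightarrow\cA'
\]
in $D(\bar S)$. On cohomology it is the map $R\to\rH^\bullet(U_1,\Bbbk)$, and its component on $R^0=\Bbbk$ is the unit.

Since $P$ is a complex of $S$-modules, $\iota$ induces a morphism $\cA'\to\bfR\Gamma(U_1,P)$ in $D(\bar S)$. Its composite with $\theta$ is an isomorphism by (2.2). So $\theta$ has a retraction, and so does the unit.

\para{2.4}
For a $T$-module $V$, let $V^\phi=(V^{T_1})^{[-1]}$ be its contraction in the sense of \cite{GK}. Its weight space of weight $\lambda$ is $V_{p\lambda}$. Let $H$ be a connected group with Borel subgroup $S$, and keep the assumption that $(U,T)$ lifts. We define the {\it contraction} of $M\in D(H)$ by
\[
\bfC(M)=\bfR\ind_S^H\,\bfR F_*(P\otimes M),
\]
where $F_*$ is taken for $S$.

\begin{stmt}{Proposition}
The functor $\bfC$ preserves complexes with finite dimensional total cohomology. There are natural isomorphisms $\bfC(M\otimes N^{[1]})\simeq\bfC(M)\otimes N$, and
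\[
\bfC(\Bbbk)\simeq\bigoplus_i\bfR\ind_S^H\bigl(\rH^i(\fu,\Bbbk)^\phi\bigr)[-i].
\]
In particular $N$ is naturally a direct summand of $\bfC(N^{[1]})$.
\end{stmt}

\pf
Every simple $U_1$-module is trivial. So (2.2) shows that $\rH^\bullet(U_1,P\otimes M)$ is finite dimensional when $M$ is. As $H/S$ is projective, the first assertion follows. The second comes from the projection formula of (1.1) and the tensor identity. The formula for $\bfC(\Bbbk)$ follows from the proof of (2.3) and from (2.1)(b). Its term $i=0$ is $\Bbbk$.

\medskip\noindent
{\it Remark.} Suppose that some cocharacter of $T$ has positive weights on $\fu$, whose sum is less than $p$. Then no weight of $\bigwedge^{>0}\fu^*$ lies in $p\Lambda$. In this case $\bfC(N^{[1]})\simeq N$, so $\bfC$ is a left inverse of the twist.

\sect{$3^\circ$ Formality}

\para{3.1}
We first decompose the inflation $q^*\cA'$. No lifting is needed for this.

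Let $S$ act on $C(U_1)$ by conjugation. For an injective resolution $I$ of $\Bbbk$ over $S$, the maps
\[
C(U_1)\longrightarrow\mathrm{Tot}\,C(U_1,I)\longleftarrow I^{U_1}
\]
are $S$-linear quasi-isomorphisms. So $q^*\cA'\simeq C(U_1)$ in $D(S)$.

\begin{stmt}{Lemma}
There are morphisms $\Sym^jE[-2j]\to q^*\cA'$ in $D(S)$, for $j\geq0$, which together induce an isomorphism of $\Sym\,E$ onto the subalgebra $\Bbbk[\zeta_1,\dots,\zeta_d]$ of $\rH^\bullet(U_1,\Bbbk)$.
\end{stmt}

\pf
We use the cohomology operators of a regular sequence, as in \cite{AB}. Let $\cU$ be the enveloping algebra of $\fu$. The rule $\xi(X)=X^p-X^{[p]}$ defines an $S$-linear map from $\fu^{[1]}$ to the center of $\cU$. The algebra $\cU$ is free over $\Sym(\fu^{[1]})$, and $\Dist(U_1)=\cU/(\mathrm{im}\,\xi)$.

Let $\cL=\bigwedge\fu^{[1]}$, generated in homological degree $1$, with zero differential. Let $\cK=\cU\otimes\cL$, with the Koszul differential defined by $\xi$. There are $S$-equivariant maps of augmented differential graded algebras
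\[
\Dist(U_1)\longleftarrow\cK\longrightarrow\cL.
\]
The first is a quasi-isomorphism. The second is given by the augmentation of $\cU$. Pass to reduced bar complexes, noting that the dual of $\Br(\Dist(U_1))$ is $C(U_1)$.

The complex $\Br(\cL)$ is graded by the total exterior degree $j$. Its $j$-th component $\Br(\cL)_j$ is finite dimensional, and the dual of that component has cohomology $\Sym^jE$, concentrated in degree $2j$.

The homology of $\Br(\cK)$ is finite dimensional in each degree, and rational modules are locally finite. So we can choose, degree by degree, a quasi-isomorphic subcomplex $Y\subset\Br(\cK)$ of finite dimensional $S$-modules. The diagram
\[
\Br(\cL)_j^*\longrightarrow Y^*\overset{\sim}{\longleftarrow}C(U_1)
\]
defines the required morphisms. On cohomology they give the algebra homomorphism
\[
\psi:\Sym\,E=\Ext_\cL(\Bbbk,\Bbbk)\longrightarrow\Ext_\cK(\Bbbk,\Bbbk)=\rH^\bullet(U_1,\Bbbk).
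\]

It remains to show that $\psi$ maps $E$ bijectively onto the span of the $\zeta_i$. The composite $\cU\to\cK\to\cL$ factors through $\Bbbk$. So $\psi(E)$ vanishes in $\rH^2(\fu,\Bbbk)$, and it lies in that span by (2.1)(c).

By (2.1)(b), the map $\rH^1(U_1,\Bbbk)\to\rH^1(\fu,\Bbbk)$ is onto. Thus $X^{[p]}\in[\fu,\fu]$ for all $X\in\fu$, and $\xi(X)=\sum a_lb_l$ with $a_l,b_l$ in the augmentation ideal of $\cU$. View $X$ as a generator of $\cL$. For a suitable sign, $[X]\pm\sum[a_l|b_l]$ is a $2$-cycle of $\Br(\cK)$, and its image in $\Br(\cL)$ is $[X]$. So the transpose of $\psi|_E$ is onto and $\psi|_E$ is injective. Both spaces have dimension $d$, which concludes the proof.

\para{3.2}
We now descend from $S$ to $\bar S$.

\begin{stmt}{Proposition}
If $(U,T)$ lifts, then in $D(S)$
\[
\cA_S\simeq\bigoplus_{i,j\geq0}\rH^i(\fu,\Bbbk)^\phi\otimes\Sym^j\fu^*\,[-i-2j].
\]
\end{stmt}

\pf
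The map $\psi:\Sym^jE\to\rH^{2j}(\cA')$ is $\bar S$-linear. The obstruction to lifting it to a morphism $\Sym^jE[-2j]\to\tau_{\leq2j}\cA'$ is the composite
\[
\Sym^jE[-2j]\longrightarrow\rH^{2j}(\cA')[-2j]\longrightarrow(\tau_{<2j}\cA')[1].
\]
By (3.1), $q^*$ annihilates this composite. By (2.3) and (1.1), $q^*$ is faithful. So the obstruction vanishes, and $\psi$ is induced by morphisms $s_j:\Sym^jE[-2j]\to\cA'$ in $D(\bar S)$.

By adjunction, $\theta$ and $s_j$ correspond to morphisms with target $\Bbbk$ in $D(S)$. Their tensor products correspond in turn to a morphism
\[
\bigoplus_{i,j}R^i\otimes\Sym^jE\,[-i-2j]\longrightarrow\cA'.
\]
On cohomology it is the cup product, up to signs. It is therefore an isomorphism, by (2.1)(a) and (3.1). Finally take $T_1$-invariants, untwist, and use (2.1)(b).

\para{3.3}
We can now state the main result.

\begin{stmt}{Theorem}
Let $S=T\ltimes U$ be a smooth connected solvable group of size $<p$. The following are equivalent:

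{\rm(i)} $(U,T)$ lifts to $W_2(\Bbbk)$;

{\rm(ii)} the twist $\rH^3(S,\fu)\to\rH^3(S,\fu^{[1]})$ is injective;

{\rm(iii)} $\cB S$ is Frobenius split;

{\rm(iv)} $\cA_S\simeq\bigoplus_n\rH^n(\cA_S)[-n]$ in $D(S)$.

\noindent
Suppose that they hold, and that $S$ is a Borel subgroup of a smooth connected affine group $H$. Then $\cB H$ is Frobenius split. For $M,N\in\cC_H$ and $n\geq0$ there is a natural semilinear isomorphism
\[
\Ext^n_H(M^{[1]},N^{[1]})\simeq\bigoplus_{i,j\geq0}
\Ext_S^{n-i-2j}\bigl(M,\;N\otimes\rH^i(\fu,\Bbbk)^\phi\otimes\Sym^j\fu^*\bigr).
\]
\end{stmt}

\pf
Condition (i) implies (iv) by (3.2). Projecting onto $\rH^0(\cA_S)=\Bbbk$ shows that (iv) implies (iii), and (iii) implies (ii) by (1.1). If (ii) holds, then $o(S)=0$ by (1.5), so (i) holds by (1.4).

The splitting of $\cB H$ follows from (1.2). Also by (1.2), the left side of the formula may be computed over $S$. The formula then follows from (1) and (3.2).

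\medskip
In particular, under these conditions the Lyndon--Hochschild--Serre spectral sequence for $S_1\subset S$ degenerates at $E_2$ for all coefficients of the form $N^{[1]}$.

\sect{$4^\circ$ Large characteristic}

\para{4.1}
The lifting condition can fail at only finitely many primes once the size is bounded.

\begin{stmt}{Corollary}
For each $w$ there is an integer $p(w)$ with the following property. If $p>p(w)$, the conditions and conclusions of {\rm(3.3)} hold for every smooth connected affine group of size at most $w$ over $\Bbbk$.
\end{stmt}

\pf
Fix $d$ and $w_1,\dots,w_d$ with $\sum w_i\leq w$. For each $i$, fix a set $\Sigma_i$ of monomials of degree $<w_i$, each involving both $x$ and $y$. There are finitely many such choices. Consider the associative laws for which $m_i-x_i-y_i$ is a linear combination of $\Sigma_i$. They form an affine scheme $Z$ of finite type over $\bbZ$.

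By generic smoothness and noetherian induction, there is an integer $e\geq1$ such that $Z[1/e]$ is a finite union of locally closed subschemes smooth over $\bbZ$. For $p\nmid e$, every $\Bbbk$-point of $Z$ therefore lifts to $W_2(\Bbbk)$.

Given a chart of a Borel subgroup, let $\Sigma_i$ consist of the monomials that occur in $m_i-x_i-y_i$. They have the same $T$-weight as $x_i$, so the lifted law is $T$-equivariant. Take $p(w)$ larger than $w$ and than all the integers $e$.

\para{4.2}
This applies to the reductions of any group of characteristic zero.

\begin{stmt}{Corollary}
Let $\mathbf H$ be an affine group scheme of finite type over a finitely generated domain $\cO$ of characteristic zero. Over a dense open subset of $\mathrm{Spec}\,\cO$, every geometric fiber $H$ of positive characteristic is smooth and $\cB H$ is Frobenius split. In particular, the twist is split injective on $\Ext_H^n(M,N)$ for all $M$, $N$ and $n$. The formula of {\rm(3.3)} holds for $H^\circ$.
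\end{stmt}

\pf
We may replace $\cO$ by a finitely generated extension domain, since the image of its spectrum contains a dense open set. The geometric generic fiber is smooth. Its identity component, its component group, a Borel subgroup with its projective quotient, and a chart all spread out over such an extension.

After a further localization, the fibers are smooth, they have a constant number $c$ of components, and their identity components have size at most a fixed $w$. Invert the primes up to $\max(c,p(w))$ and apply (4.1) and (1.2).

\para{4.3}
{\it Example: the splitting need not exist on the algebra of distributions.}
Let $U$ be the quotient of the group of $4\times4$ upper unitriangular matrices by its center, with the action of the diagonal torus $T$. The pair $(U,T)$ is defined over $\bbZ$ and has size at most $9$. So (3.3) applies for $p\geq11$.

Nevertheless, the Frobenius endomorphism of $\Dist(U)$ has no multiplicative section that multiplies weights by $p$. Let $E_1,E_2,E_3$ be the simple root vectors. Such a section must send $E_i$ to $E_i^{(p)}$, because that weight space is a line. The elements $X=[E_1,E_2]$ and $Y=[E_2,E_3]$ are central, so $[[E_1,E_2],E_3]=0$. On the other hand, applying twice the identity
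\[
E_1^{(a)}E_2^{(b)}=\sum_iE_2^{(b-i)}X^{(i)}E_1^{(a-i)},
\]
once as written and once for $E_2,E_3,Y$, gives
\[
[[E_1^{(p)},E_2^{(p)}],E_3^{(p)}]=
\sum_{\substack{i,j\geq1\\ i+j\leq p}}E_3^{(p-j)}Y^{(j)}E_2^{(p-i-j)}X^{(i)}E_1^{(p-i)}.
\]
This is a nonempty sum of distinct elements of a Poincar\'e--Birkhoff--Witt basis, hence is not zero.

\para{4.4}
{\it Example: the lifting condition can fail.}
For each $p>3$ we construct a group $S$ of size $O((\log p)^2)$ on whose cohomology the twist is not injective.

We use von Staudt's addition in $\bbP^2(\bbF_p)$. Start from $(0,0)$, $(1,1)$ and the points at infinity of the two axes. Joins and intersections give the lines $x=0$, $y=0$, $y=1$, the line at infinity and the point $(1,0)$. From $(a,0)$ and $(b,0)$ one constructs successively $(b,1)$, the direction $(b:1:0)$, the point $(a+b,1)$ and the point $(a+b,0)$. Doubling and adding $1$, we reach $(p,0)$ in $O(\log p)$ steps.

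Let $v_i\in V=\Bbbk^3$ and $f_j\in V^*$ represent the points and lines used, listed with repetitions. They admit no lifts to $W$ satisfying all the relations $f_j(v_i)=0$ that hold over $\Bbbk$. Indeed, the four starting points of a lift could be put in standard position. Each step joins two points, or intersects two lines, that are distinct modulo $p$, so its result over $W$ is determined. The last point would be $(p,0)$, which lies on $x=0$ over $\Bbbk$ but not over $W$.

Let $\fu$ be the direct sum of $V$ and of the space with basis $a_i,a_i',b_j,z_j$ and $c_{ij}$, where $c_{ij}$ is present only when $f_j(v_i)\neq0$. For $v\in V$ define
\[
[a_i,a_i']=v_i,\quad[b_j,v]=f_j(v)z_j,\quad[b_j,a_i]=c_{ij},\quad[c_{ij},a_i']=f_j(v_i)z_j.
\]
An absent $c_{ij}$ is read as $0$, and brackets not obtained from these by antisymmetry are $0$. The only nontrivial Jacobi identities are those for $(b_j,a_i,a_i')$, and they hold.

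Let $T$ be the torus whose character group has basis $\mu,\lambda_i,\nu_j$. Give $V$, $a_i$, $a_i'$, $b_j$, $c_{ij}$, $z_j$ the respective weights
\[
\mu,\quad\lambda_i,\quad\mu-\lambda_i,\quad\nu_j,\quad\lambda_i+\nu_j,\quad\mu+\nu_j.
\]
Put $U=\exp\fu$. It has class at most $3$, so $S=T\ltimes U$ has size at most $5\dim\fu=O((\log p)^2)$.

A lift of $(U,T)$ would give a graded lift of the Lie algebra $\fu$. Its brackets would define lifts $\tilde v_i$ and $\tilde f_j$. When $f_j(v_i)=0$, neither $\lambda_i+\nu_j$ nor $\mu-\lambda_i+\nu_j$ is a weight, so the Jacobi identity forces $\tilde f_j(\tilde v_i)=0$. This is impossible. By (1.4) and (1.5), $o(S)$ is a nonzero class annihilated by the twist.

\para{4.5}
{\it Example: a bound on $p$ is needed.}
Let $\mathbb W$ be the additive group scheme over $\bbZ$ of Witt vectors of length $2$. The ghost component $g(x)=x_0^p+px_1$ is additive. So
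\[
(x,y,t)(x',y',t')=(x+x',\;y+y',\;t+t'+g(x)g(y'))
\]
is a group law on $\mathbb W\times\mathbb W\times\bbA^1$ over $\bbZ$. Its fiber $U$ over $\Bbbk$ is a unipotent group of dimension $5$ that lifts.

The $2$-cocycle $c=x_0y_0'$ of $U$ satisfies $c^{[1]}=-\delta t$. Suppose that $c=\delta f$. Compare the values of $f$ on the two products of $(x,0,0)$ and $(0,y,0)$. This gives $f(0,0,(x_0y_0)^p)=-x_0y_0$, which no polynomial $f$ satisfies. So the twist is not injective on $\rH^2(U,\Bbbk)$, and $\cB U$ is not Frobenius split.

\medskip
We leave open what replaces condition (i) when the size is at least $p$. A first case to decide is that of (4.3) and its relatives: is $\cB S$ Frobenius split, in every characteristic, when $S$ is the quotient of a Borel subgroup of a reductive group by a normal product of root subgroups?

\end{document}
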